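# The maximal subgroups of End(ℚ,≤), classified up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** McPhee, Mitchell and Quick proved that the automorphism group of any countable linear order is the maximal subgroup of $2^{\aleph_0}$ regular $\mathscr D$-classes of $\operatorname{End}(\mathbb Q,\le)$. They also determined the countable groups that occur. We determine all the groups that occur and classify them up to abstract isomorphism: they correspond bijectively to an explicit class of countable labelled trees. The same groups are exactly the Schützenberger groups of the non-regular $\mathscr D$-classes, each again occurring $2^{\aleph_0}$ times. Each has a unique Polish group topology.

## 1. Introduction

"Countable" includes finite, linear orders are non-empty, maps act on the left, and $[a,b]=aba^{-1}b^{-1}$. Automorphisms of a coloured linear order preserve each colour. We write $G_X$ for the setwise stabiliser of $X$.

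### Previous results

The maximal subgroups of $\operatorname{End}(\mathbb Q,\le)$ are the groups $\operatorname{Aut}\Omega$ with $\Omega$ a countable linear order. The main theorem of McPhee, Mitchell and Quick [MMQ] shows that each occurs in $2^{\aleph_0}$ regular $\mathscr D$-classes. They prove that the countable ones are the groups $\mathbb Z^n$, and remark that a characterisation of all of them is unlikely to exist. They construct non-regular $\mathscr D$-classes but do not determine their Schützenberger groups. For the random graph, Schützenberger groups of non-regular classes were studied in [DGMMQ].

The closest results on the groups $\operatorname{Aut}\Omega$ are the following.

* Chang and Ehrenfeucht [CE] characterised the abelian ones.
* Holland and McCleary [Ho, HM, Mc] developed the theory of convex blocks and wreath products of ordered permutation groups.
* Campero-Arena and Truss [CT] described the countable 1-transitive coloured linear orders by coding trees. Their trees describe the orders, and different orders can have isomorphic groups.
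* Dorais, Gubkin, McDonald and Rivera [DGMR] decomposed $\operatorname{Aut}\Omega$ along a finite tree when $\Omega$ is $\aleph_0$-categorical.
* McCleary and Rubin [MR], extending work of several authors, recovered the Dedekind completion of a dense order, up to reversal, from the abstract group. They assume that the action is locally moving and 2-interval-transitive, which fails for general $\Omega$.

To our knowledge, no complete isomorphism invariant for these groups was known.

### The result

A *tree* is a non-empty countable poset in which each set ${\uparrow}t=\{u:u\ge t\}$ is a chain and any two vertices have a common upper bound. No well-foundedness is assumed. The *cones* at a vertex $u$ are the classes of $\{t:t<u\}$ under the relation "have a common upper bound strictly below $u$". A *leaf* is a minimal vertex.

A **scheme** is a tree with vertices labelled $\mathsf Z$, $\mathsf Q$ or $\mathsf P$ that satisfies the two conditions below. Vertices labelled $\mathsf Z$ or $\mathsf Q$ are called *active*.

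* **(S1)** A $\mathsf Z$-vertex has exactly one cone. A $\mathsf Q$-vertex has at least one. A $\mathsf P$-vertex has none or at least two.
* **(S2)** Between any two distinct comparable $\mathsf P$-vertices there is an active vertex.

An **unfolding** of a scheme $S$ consists of a tree $T$, a map $\pi:T\to S$ through which $T$ inherits labels, and a linear order on the set $L_u$ of cones at each active $u\in T$. We require:

* **(U1)** Any two vertices $t,t'$ of $T$ have a least upper bound $t\vee t'$.
* **(U2)** $\pi$ maps ${\uparrow}t$ isomorphically onto ${\uparrow}\pi(t)$, and maps ${\downarrow}t$ onto ${\downarrow}\pi(t)$.

By (U2), $\pi$ is surjective and maps each cone at $u$ onto a cone at $\pi(u)$, called its *colour*. The last requirement is:

* **(U3)** At a $\mathsf P$-vertex each colour occurs exactly once. At a $\mathsf Z$-vertex, $L_u\cong\mathbb Z$. At a $\mathsf Q$-vertex, $L_u\cong\mathbb Q$ and each colour occurs densely.

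Every scheme has an unfolding, unique up to isomorphism (Lemma 2.1). Let $W(S)$ be its automorphism group: the group of order automorphisms $g$ of $T$ that satisfy $\pi g=\pi$ and preserve the orders on cones. It is Polish under pointwise convergence.

If $S$ has a greatest vertex, with cones $K_i$, then according to the label of that vertex $W(S)$ is

$$\mathsf P:\ \prod_i W(K_i),\qquad \mathsf Z:\ W(K_1)^{\mathbb Z}\rtimes\mathbb Z,\qquad \mathsf Q:\ \Big(\prod_{q\in\mathbb Q}W(K_{c(q)})\Big)\rtimes\operatorname{Aut}(\mathbb Q,\le,c).$$

Here $c$ is a colouring of $\mathbb Q$ in which every index $i$ occurs densely. Thus $W(S)$ is an iterated wreath product along a tree that may be ill-founded.

> **Theorem.**
>
> **(a)** Up to isomorphism, the following classes of groups coincide: the maximal subgroups of $\operatorname{End}(\mathbb Q,\le)$; the Schützenberger groups of its $\mathscr D$-classes; the automorphism groups of countable linear orders; those of countable coloured linear orders; and the groups $W(S)$, for $S$ a scheme.
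>
> **(b)** $W(S)$ and $W(S')$ are isomorphic as abstract groups if and only if $S$ and $S'$ are isomorphic as labelled trees.
>
> **(c)** For each scheme $S$, exactly $2^{\aleph_0}$ regular and exactly $2^{\aleph_0}$ non-regular $\mathscr D$-classes have Schützenberger group isomorphic to $W(S)$.
>
> **(d)** Each $W(S)$ has exactly one Polish group topology. In particular, every isomorphism between automorphism groups of countable linear orders is a homeomorphism.

The principal new statement is (b). Also new are (d), the statements on non-regular classes, and the normal form given by schemes. The regular half of (c) is the count in [MMQ]. The decomposition in Section 3 draws on the ideas of [Ho, Mc, CT], but is proved in full.

We use three standard facts.

* **(F1)** A closed subgroup of countable index in a Polish group is open, by Baire's theorem.
* **(F2)** A subgroup of a Polish group that is Polish in the induced topology is closed. A continuous bijective homomorphism of Polish groups is a homeomorphism. See [Ga, Chapter 2].
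* **(F3)** Every homomorphism from a Polish group to the discrete group $\mathbb Z$ is continuous (Dudley [Du]).

## 2. The groups $W(S)$

**Lemma 2.1.** *Every scheme $S$ has an unfolding. If $(T,\pi)$ and $(T',\pi')$ are unfoldings and $\pi(t)=\pi'(t')$, then some isomorphism $T\to T'$ sends $t$ to $t'$.*

*Proof. Existence.* For each $s\in S$ fix a coloured index set $I_s$ of the kind prescribed in (U3). We build trees $T_0\subseteq T_1\subseteq\cdots$, each upward closed in the next, that satisfy (U1) and the first half of (U2). Each vertex $u$ of $T_n$ will have finitely many cones. These carry distinct indices from $I_{\pi(u)}$, and the colour of the index contains the image of the cone.

Let $T_0$ be a copy of some chain ${\uparrow}s$. The basic step takes a vertex $u$, an unused index $i\in I_{\pi(u)}$, and a vertex $s$ in the colour of $i$. It attaches a copy of the chain $[s,\pi(u))$ as a new cone at $u$, with index $i$. In $T_0$ and in each new chain, the unique cone at each non-minimal vertex receives any index of the right colour. Joins persist, because $x\vee y=u\vee y$ for $x$ new and $y$ old.

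There are two kinds of task: to use a given index at a given vertex; and, given $t$ and $s<\pi(t)$, to put a preimage of $s$ below $t$. One basic step achieves the first. It also achieves the second when $t$ is active, since each colour then has infinitely many indices.

If $t$ is a $\mathsf P$-vertex, first arrange that there is $t_1<t$ with $\pi(t_1)$ in the same cone at $\pi(t)$ as $s$. By (S2) that cone contains an active $w\ge s,\pi(t_1)$. Let $t_2\ge t_1$ be the preimage of $w$. If $w=s$ we are done; otherwise apply the active case to $t_2$.

Schedule the countably many tasks so that each is eventually performed. The union of the $T_n$, with cones ordered by their indices, is an unfolding.

*Uniqueness.* Consider order isomorphisms $\varphi:F\to F'$ between upward closures of non-empty finite subsets of $T$ and $T'$, with $\pi'\varphi=\pi$. At each $u\in F$, such a map matches the finitely many cones meeting $F$ with the cones at $\varphi(u)$ meeting $F'$. We require this matching to preserve order at active vertices, and also distances at $\mathsf Z$-vertices. The map ${\uparrow}t\to{\uparrow}t'$ given by (U2) qualifies.

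Let $x\notin F$. By (U1) there is a least $u\in F$ above $x$, and the cone $K$ at $u$ containing $x$ misses $F$. By (U3) there is a cone $K'$ at $\varphi(u)$ that has the same colour, misses $F'$, and has the required position relative to the cones already matched. Choose $x'\in K'$ with $\pi'(x')=\pi(x)$, and extend $\varphi$ by the map $[x,u)\to[x',\varphi(u))$. The extension again qualifies. A back-and-forth argument finishes the proof. ∎

**Lemma 2.2.** *For each scheme $S$ there are $2^{\aleph_0}$ pairwise non-isomorphic countable linear orders that have no greatest element and have automorphism group isomorphic to $W(S)$.*

*Proof.* Order the cones at each $\mathsf P$-vertex of $S$ arbitrarily, and transfer these orders to the unfolding $T$. Order $\Omega=\{t^-,t^+:t\in T\}$ as a system of brackets:

* $t^-<t^+$, and $u^-<t^\pm<u^+$ whenever $t<u$;
* for incomparable $t,t'$, both copies of $t$ precede both copies of $t'$ if the cone of $t$ at $t\vee t'$ precedes that of $t'$.

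Give $t^\pm$ the colour $(\pi(t),\pm)$. Then $t^+$ is the first point of colour $(\pi(t),+)$ after $t^-$. So each automorphism of $\Omega$ comes from a permutation of $T$, and this permutation preserves $\pi$, the tree order and the orders on cones. Conversely, $W(S)$ acts on $\Omega$. Thus $\operatorname{Aut}\Omega\cong W(S)$.

We remove the colours with a variant of the rigid orders of [MMQ]. Partition an infinite set $N$ of positive integers into infinite sets $N_c$, one for each colour $c$. Form $R_c$ by replacing the points of $\mathbb Q$ with finite chains, using each size in $N_c$ exactly once. Form $\Lambda_N$ by replacing each point of colour $c$ in $\Omega$ with a copy of $R_c$.

The finite chains are the maximal finite convex subsets of $\Lambda_N$, so automorphisms permute them and preserve their sizes. If $F<F'$ are two such chains in one copy of $R_c$, then $F'$ is the first chain of its size after $F$. Hence an automorphism maps each copy of $R_c$ onto a copy of $R_c$, by the unique isomorphism. So $\operatorname{Aut}\Lambda_N\cong\operatorname{Aut}\Omega$. Finally, $\Lambda_N$ has no greatest element and determines $N$. ∎

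## 3. Every automorphism group is a $W(S)$

Let $\Omega$ be a countable coloured linear order and $G=\operatorname{Aut}\Omega$. Automorphisms of pairwise disjoint convex subsets can be *patched*, using the identity elsewhere, to give an element of $G$.

A *block* is a non-empty convex set $D$ such that each $g\in G$ satisfies $gD=D$ or $gD\cap D=\varnothing$. Non-empty intersections and directed unions of blocks are blocks. If $B$ is a block, so is every member of a $G_B$-invariant family of pairwise disjoint non-empty convex subsets of $B$.

When $g\in G$ and $gx\ne x$, let $B(x,gx)$ be the least block containing $x$ and $gx$. Call these blocks *nodes*. There are countably many.

**Lemma 3.1.** *Let $B$ be a node.*

1. *Every block meeting $B$ is comparable with $B$ under inclusion.*
2. *$B$ has a $G_B$-invariant partition into convex sets, called cells, of one of two kinds. Either the cells are ordered like $\mathbb Z$ and form one $G_B$-orbit, or they are ordered like $\mathbb Q$ and every $G_B$-orbit of cells is dense. Every node properly contained in $B$ lies in one cell.*

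*Proof.* Write $B=B(x,gx)$, so $g\in G_B$. The convex hull of $G_Bx$ is a block containing $x$ and $gx$, so it equals $B$. Hence $B$ has no non-empty proper $G_B$-invariant initial or final segment.

(1) Suppose a block $D$ meets $B$ and is incomparable with it. Then $B\cap D$ is a non-empty proper initial or final segment of $B$. For $h\in G_B$, the map equal to $h$ on $B$ and to the identity elsewhere fixes a point of $D$, and so preserves $D$. Thus $B\cap D$ is $G_B$-invariant, a contradiction.

(2) A block inside $B$ is proper exactly when it does not contain both $x$ and $gx$. By Zorn's lemma there is a maximal proper block $C\subset B$. Its $G_B$-orbit $\mathcal C$ consists of disjoint maximal proper blocks, and their union has convex hull $B$. So $\mathcal C$ has more than one member and, being an orbit, has no endpoints.

Suppose two members of $\mathcal C$ are consecutive in $\mathcal C$. Then each member has a predecessor and a successor. The convex hulls of the finite-distance classes of $\mathcal C$ are blocks, so maximality gives $\mathcal C\cong\mathbb Z$. Adding to each member the points between it and its successor again gives proper blocks. By maximality there are no such points. We take the members of $\mathcal C$ as cells.

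Otherwise $\mathcal C$ is dense. Take as cells the members of $\mathcal C$ and the maximal convex subsets of $B\setminus\bigcup\mathcal C$. A cell of the second kind cannot be adjacent to a member of $\mathcal C$, since their union would be a larger proper block. So between any two cells lies a member of $\mathcal C$, and the cells are ordered like $\mathbb Q$. If an orbit $\mathcal D$ of cells were not dense, some maximal convex subset of $B\setminus\bigcup\mathcal D$ would be a proper block containing two members of $\mathcal C$. This is impossible.

In both cases, a node meeting two cells contains them, by (1). It therefore properly contains a member of $\mathcal C$, and cannot be a proper subset of $B$. ∎

Choose cells for one node in each $G$-orbit, and transport them by $G$. Write $B[x]$ for the cell of $B$ containing $x$.

The nodes containing $x$ form a chain $\mathcal N_x$. For an upward closed subset $\mathcal N\subseteq\mathcal N_x$, the block
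$$s(x,\mathcal N)=\bigcap_{B\in\mathcal N}B[x]$$
is called a *site*. The empty intersection is $\Omega$. Every cell is a site.

If $y\in s=s(x,\mathcal N)$, then $\mathcal N$ is upward closed in $\mathcal N_y$ and $s=s(y,\mathcal N)$. By Lemma 3.1, the members of $\mathcal N$ properly contain $s$, and every other node meeting $s$ is contained in $s$. It follows that any two nodes or sites that meet are comparable. It also follows that

$$\text{if } s'\subsetneq s \text{ are sites, then } s'\subsetneq B\subseteq s \text{ for some node } B. \tag{3.1}$$

Call a site *singular* if the family of nodes contained in it is empty or not upward directed. A singular site is not a node.

**Proposition 3.2.** *There is a scheme $S$ with $G\cong W(S)$.*

*Proof.* Let $T$ consist of the nodes and the singular sites, ordered by inclusion. Label a node $\mathsf Z$ or $\mathsf Q$ according to the order type of its cells. Label the singular sites $\mathsf P$.

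*$T$ is a tree.* A site containing no node equals $s(x,\mathcal N_x)$ for each of its points $x$. Any other singular site contains two nodes with no common upper bound among its nodes. Its defining chain then consists of all nodes containing both. So $T$ is countable.

For a site $s$, put $T_s=\{t\in T:t\subseteq s\}$. This set is non-empty and directed. Indeed, if $s$ is singular then $s$ is its greatest element; otherwise the nodes in $s$ are directed, and are cofinal in $T_s$ by (3.1). In particular $T=T_\Omega$ is a tree.

*Cones.* The cones at a node are the sets $T_c$, for $c$ a cell, and we order them as the cells are ordered. By (3.1), a singular site $s$ has no cones or at least two.

Moreover, $G_s$ fixes each cone at a singular site $s$. To see this, suppose $g\in G_s$ moves a vertex $t<s$, and take $x\in t$. The node $B(x,gx)\subseteq s$ meets both $t$ and $gt$, so they lie in the same cone.

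*Joins.* Let $t,t'\in T$ be disjoint, and take $x\in t$. Let $\mathcal N$ consist of the nodes having a cell that contains $t\cup t'$, and put $s=s(x,\mathcal N)$. If a node $B\subseteq s$ contains $t\cup t'$, then $B\notin\mathcal N$, so $t,t'$ lie in different cones at $B$. Otherwise, by (3.1), $s$ is singular and $t,t'$ lie in different cones at $s$. In either case $t\vee t'$ exists.

*The scheme.* Let $\pi:T\to S=T/G$ be the quotient map. Put $\pi(t)\le\pi(u)$ if $gt\subseteq u$ for some $g\in G$. Since $gt\subseteq t$ forces $gt=t$, this is a partial order and $\pi$ is strictly increasing. Condition (U2) follows.

Two cones at $u$ have the same colour exactly when they lie in the same $G_u$-orbit. This is because an element taking one vertex below $u$ to another must preserve the block $u$. Lemma 3.1, (3.1) and the description of the cones now give (S1), (S2) and (U3). So $T$ is an unfolding of the scheme $S$, and we have a homomorphism $\rho:G\to W(S)$.

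*$\rho$ is a closed embedding.* If $x\in t\in T$ then $G_x\le G_t$, so $\rho$ is continuous. Conversely, given $x$, put $s=s(x,\mathcal N_x)$ and choose $t\in T_s$. Then $G_t\le G_s$. Also $G_s\le G_x$, since otherwise some node $B(x,gx)\in\mathcal N_x$ would lie inside $s$. Thus $\rho$ is a topological embedding, and its image is closed by (F2).

*$\rho$ has dense image.* Let $\alpha\in W(S)$ and let $F\subseteq T$ be finite and non-empty. We find an element of $G$ agreeing with $\alpha$ on $F$, by induction on $|F|$. By (U2) we may assume that $F$ is an antichain. The case $|F|=1$ holds because the fibres of $\pi$ are $G$-orbits.

Let $|F|\ge2$ and $u=\bigvee F$, so that $F$ meets at least two cones at $u$. After composing $\alpha$ with an element of $\rho(G)$, we may assume $\alpha u=u$.

We may further assume that $\alpha$ fixes each cone at $u$. This is automatic at a $\mathsf P$-vertex. At a node, $\alpha$ permutes the cells, preserving their order and their $G_u$-orbits. Choosing an element of $G_u$ for each cell and combining the restrictions gives an element of $G$ that induces the same permutation.

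For each cone $K$ at $u$ meeting $F$, induction gives $h_K\in G$ agreeing with $\alpha$ on $F\cap K$. The sets $\bigcup K$ are disjoint blocks. Each $h_K$ preserves $\bigcup K$, because it sends a member of $K$ into $K$. Patching the $h_K$ gives the required element.

Hence $\rho$ is an isomorphism. ∎

## 4. Regions and the Polish topology

In Sections 4–6, $T$ is the unfolding of a scheme $S$ and $G=W(S)$. By Lemma 2.1, the $G$-orbits on $T$ are the fibres of $\pi$. By (U2), distinct vertices in a fibre are incomparable, and $G_t\le G_u$ whenever $t\le u$.

Write $\operatorname{supp}g$ for the set of vertices moved by $g$, and put $G[X]=\{g:\operatorname{supp}g\subseteq X\}$.

**Regions.** For active $u$, the set $U_u=\{t:t<u\}$ is a *full region*. For a $\mathsf Q$-vertex $u$, let $\mathbb R_u\cong\mathbb R$ be the Dedekind completion of $L_u$. For a non-empty open interval $J\subseteq\mathbb R_u$, possibly unbounded, let $U(u,J)$ be the union of the cones lying in $J$. The sets $U_u$ and $U(u,J)$ are the *regions with top $u$*.

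If two regions with different tops meet, one lies inside a single cone of the other. Hence a non-empty intersection of two regions is a region. Elements of $G$ preserving pairwise disjoint regions can be patched on those regions, using the identity elsewhere.

An active vertex is *small* if it is a $\mathsf Z$-vertex with no active vertex below it. Otherwise it is *large*. By (S2), each cone at a small vertex is a single leaf.

A region is called *large* if its top is large, and an *atom* if its top is small. Every region meeting an atom contains it. For an atom $U$, translation gives a canonical isomorphism $G[U]\cong\mathbb Z$.

**Orbitals.** Suppose $gt\ne t$, and put $u=t\vee gt$. Both $u$ and $gu$ lie above $gt$ and in the same fibre, so $gu=u$. Since $g$ moves the cone $K$ at $u$ containing $t$, the vertex $u$ is active.

If $u$ is a $\mathsf Z$-vertex, put $U=U_u$. Otherwise put $U=U(u,J)$, where $J$ is the component of $\{r\in\mathbb R_u:gr\ne r\}$ containing $K$. We call $U$ an *orbital* of $g$. Every $t'\in U$ yields the same region, so the orbitals partition $\operatorname{supp}g$ into $g$-invariant regions.

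A region $V$ is *wandering* for $g$ if the regions $g^nV$, $n\in\mathbb Z$, are pairwise disjoint.

**Lemma 4.1.**

1. *Every region is the only orbital of some element of $G$.*
2. *A region contained in a large orbital of $g$ contains a region wandering for $g$.*
3. *A non-identity element supported in a finite union of regions wandering for $g$ does not commute with $g$.*
4. *If $U$ is large, then $G[U]$ is non-abelian.*

*Proof.* (1) Let $U$ have top $u$. If $u$ is a $\mathsf Z$-vertex, let $\sigma$ be a non-trivial translation of $L_u$. If $U=U(u,J)$, choose an increasing sequence $(r_n)_{n\in\mathbb Z}$ in $L_u$, of one colour, that is coinitial and cofinal in $J$. By back-and-forth there is a colour-preserving automorphism $\sigma$ of $L_u$ that is trivial outside $J$ and satisfies $\sigma r_n=r_{n+1}$.

For each cone $K$ at $u$ inside $U$, some element of $G$ sends a vertex of $K$ into $\sigma K$. This element fixes $u$ and maps $K$ onto $\sigma K$. Combine these maps with the identity outside $U$.

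(2) Let $V$ lie in the large orbital $U$, with top $u$. If the top of $V$ is below $u$, then $V$ lies in one cone at $u$ and is wandering. If its top is $u$ and $u$ is a $\mathsf Q$-vertex, use a sufficiently short subinterval. In the remaining case $V=U_u$ contains an active vertex $v$, and $U_v$ is wandering.

(3) If the element commuted with $g$, its support would contain an infinite $\langle g\rangle$-orbit. Such an orbit meets each wandering region at most once.

(4) Take $g$ with only orbital $U$, and a wandering region $V\subseteq U$. By (1), $G[V]\neq1$. Now apply (3). ∎

The next proof uses commutation conditions in the manner of Kallman [Ka].

**Proposition 4.2.** *Pointwise convergence is the only Polish group topology on $G$.*

*Proof.* Give $G$ an arbitrary Polish group topology. By (F2), it suffices to prove that every $G_t$ is open. These subgroups have countable index, so by (F1) it is enough to prove that they are closed.

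Let $u$ be large, and choose non-commuting $a,b\in G[U_u]$. The open set $\{g:[gag^{-1},b]\ne1\}$ contains $1$. It lies in $G_u$, since $gu\neq u$ implies $gU_u\cap U_u=\varnothing$. So $G_u$ is open.

Let $u$ be small. Then $G_u$ is the centraliser of $G[U_u]$, so it is closed and hence open. The translation homomorphism $G_u\to\mathbb Z$ is continuous by (F3). So the stabilisers of the leaves below $u$ are open too.

A $\mathsf P$-vertex that is not a leaf lies above an active vertex, by (S2). Its stabiliser is therefore open.

It remains to treat a leaf $t$ lying in no atom. Suppose there is no least vertex strictly above $t$. Then $G_t=\bigcap_{u>t}G_u$: if $gt\neq t$, then $g$ moves every vertex in $[t,t\vee gt)$. So $G_t$ is closed.

Otherwise let $u$ be the least vertex strictly above $t$. Then $r=\{t\}$ is a cone at $u$. The vertex $u$ is active by (S2), and is a $\mathsf Q$-vertex because it is not small. Let $U^-,U^+$ be the regions given by the two open rays at $r$. By Lemma 4.1(4), an element $g\in G_u$ fixes $r$ exactly when
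$$[\,gG[U^-]g^{-1},G[U^+]\,]=[\,gG[U^+]g^{-1},G[U^-]\,]=1.$$
This is a closed condition. ∎

## 5. Recovering the large regions from the group

Let $A$ be the set of elements with no large orbital. By patching,
$$A=\prod_{U\text{ an atom}}G[U].$$
This is a normal subgroup of $G$, and a power of $\mathbb Z$ with the product topology. Conjugation by $G$ permutes its coordinates. For $X\subseteq T$, let $A[X]$ be the subproduct over the atoms contained in $X$.

**Lemma 5.1.** *An element lies in $A$ if and only if its normal closure is abelian.*

*Proof.* One direction holds because $A$ is abelian and normal. If $g\notin A$, choose a region $V$ wandering for $g$ and an element $1\ne h\in G[V]$. Then $[h,g]$ is a non-identity element of the normal closure of $g$, supported in $V\cup gV$. By Lemma 4.1(3) it does not commute with $g$. ∎

Let $\operatorname{sp}g$ be the union of the large orbitals of $g$. Write $f\perp g$ if $\operatorname{sp}f\cap\operatorname{sp}g=\varnothing$. Let $g^+$ agree with $g$ on $\operatorname{sp}g$ and with the identity elsewhere, so that $g^+\in gA$.

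Elements of $A$ fix every active vertex, and act trivially on $L_u$ for large $u$. Hence the large orbitals of $g$ depend only on the coset $gA$.

We now define $\perp$ algebraically, using two tests. The first detects atoms. The second detects *atomless* regions, meaning those that contain no atom. It adapts Rubin's algebraic disjointness [Ru]; see also [BEM]. Put

$$\Delta(g)=\{[g,a]:a\in A\},$$
$$\Phi(g)=\big\{h\in C_G(A):\ \langle chc^{-1}:c\in C_G(g)\rangle\cap C_G(g)=1\big\}.$$

**Lemma 5.2.** *$f\perp g$ if and only if $\Delta(f)\cap\Delta(g)=1$ and every element of $\Phi(f)$ commutes with every element of $\Phi(g)$.*

*Proof.* An atom in $\operatorname{sp}g$ is wandering for $g$, by Lemma 4.1(2). Every other atom is $g$-invariant. The difference operator on $\mathbb Z^{\mathbb Z}$ is surjective, so
$$\Delta(g)=A[\operatorname{sp}g]. \tag{5.1}$$
In particular, $C_G(A)$ consists of the elements whose large orbitals are atomless.

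*Claim 1. If $V$ is atomless and wandering for $g$, then $G[V]\subseteq\Phi(g)$.*

We have $G[V]\le C_G(A)$. For $c\in C_G(g)$ the region $cV$ is wandering for $g$. So Lemma 4.1(3) proves the claim.

*Claim 2. If $h\in\Phi(g)$, then every region $V$ inside a large orbital of $h$ meets $\operatorname{sp}g$.*

Suppose not. Since $V$ is atomless, it then misses $\operatorname{supp}g$, and so $G[V]\le C_G(g)$. Shrink $V$ so that it is wandering for $h$. It is still atomless, hence large, so there are non-commuting $a,b\in G[V]$.

The element $[a,h]$ is the product of $a$ and an element supported in $hV$. Therefore
$$[b,[a,h]]=[b,a]\ne1.$$
The left side lies in $\langle chc^{-1}:c\in C_G(g)\rangle$, and the right side lies in $C_G(g)$. This contradicts $h\in\Phi(g)$ and proves the claim.

Now suppose large orbitals of $f$ and $g$ meet in a region $V$. If $V$ contains an atom, then $\Delta(f)\cap\Delta(g)\ne1$. Otherwise shrink $V$ twice so that it is wandering for both $f$ and $g$. By Claim 1, $\Phi(f)\cap\Phi(g)$ then contains the non-abelian group $G[V]$.

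Conversely, let $f\perp g$. Then $\Delta(f)\cap\Delta(g)=1$ by (5.1). Suppose $h\in\Phi(f)$ and $k\in\Phi(g)$ do not commute. Since $A$ is central in $C_G(A)$, neither do $h^+$ and $k^+$. So large orbitals of $h$ and $k$ meet in a region $V$. By Claim 2 for $h$, there is a region $V'\subseteq V\cap\operatorname{sp}f$. By Claim 2 for $k$, the region $V'$ meets $\operatorname{sp}g$. This contradicts $f\perp g$. ∎

Let $\mathcal R$ be the set of large regions. Fix an abstract isomorphism $\theta:G\to G'=W(S')$, and use primes for the objects belonging to $S'$.

**Proposition 5.3.** *There is a bijection $\tau:\mathcal R\to\mathcal R'$ that preserves inclusion and disjointness in both directions, and satisfies*
$$\tau(gU)=\theta(g)\tau(U),\qquad \theta(A[U])=A'[\tau U].$$

*Proof.* By Lemmas 5.1 and 5.2, $\theta(A)=A'$, and $\theta$ and $\theta^{-1}$ preserve $\perp$.

Call $g$ a *bump* if it has exactly one large orbital. Equivalently, $g\notin A$ and $g$ is not a product $f_1f_2$ with $f_1,f_2\notin A$ and $f_1\perp f_2$. Indeed, an element with at least two large orbitals factors in this way by patching. Conversely, such a product lies in $f_1^+f_2^+A$, and so has at least two large orbitals. Thus $\theta$ matches the bumps of $G$ and $G'$.

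Every large region is $\operatorname{sp}g$ for some bump $g$. For bumps $f,g$ with $U=\operatorname{sp}f$ and $V=\operatorname{sp}g$, we claim that
$$U\subseteq V\iff\text{every bump $h$ with $h\perp g$ satisfies $h\perp f$}.$$

The forward implication is clear. If $U\not\subseteq V$, it suffices to find a large region inside $U$ that misses $V$. There are three cases.

* If $U\cap V=\varnothing$, take $U$.
* If $U$ and $V$ have the same top, it is a $\mathsf Q$-vertex. Take an open subinterval of the interval of $U$ that misses the interval of $V$.
* Otherwise $V$ lies in one cone of $U$. Take $fV$.

So $\tau(\operatorname{sp}g)=\operatorname{sp}\theta(g)$, for bumps $g$, is a well-defined order isomorphism. It is equivariant and preserves disjointness. The last formula follows from (5.1). ∎

## 6. Recovering the scheme

The isomorphism $\theta$ need not be induced by a map $T\to T'$, as the automorphisms of $\mathbb Z^2$ already show. We recover the large vertices canonically, and the other vertices only at the level of $S$.

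**Proposition 6.1.** *$S$ and $S'$ are isomorphic labelled trees.*

*Proof.* By Proposition 4.2, $\theta$ is a homeomorphism.

**Step 1: large vertices.** The poset $\mathcal R$, with its disjointness relation, determines the following.

* A member of $\mathcal R$ is full exactly when it is comparable with every member that it meets.
* The top of $U\in\mathcal R$ is the vertex $u$ for which $U_u$ is the least full region containing $U$.
* A large vertex has label $\mathsf Q$ exactly when it is the top of more than one region.
* A large vertex $v$ belongs to $U\in\mathcal R$ exactly when $U_v\subsetneq U$.

So $\tau$ induces an equivariant, label-preserving order isomorphism between the large vertices of $T$ and of $T'$. It also respects membership in regions. Passing to orbits gives a label-preserving order isomorphism $\varphi$ between the large vertices of $S$ and of $S'$.

**Step 2: positions.** A *position* is a subset $p\subseteq\mathcal R$ of one of the following forms:

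1. $\varnothing$;
2. $\{U_u\}$, for a large $\mathsf Z$-vertex $u$;
3. $\{U(u,J):r\in J\}$, for a $\mathsf Q$-vertex $u$ and a point $r\in\mathbb R_u$;
4. $\{U_u:u\in E\}$, for a non-empty chain $E$ of large vertices that has no least element and is upward closed among the large vertices.

The map $\tau$ matches the positions of $T$ with those of $T'$. Only form 3 needs comment. The pairs of complementary open rays in $\mathbb R_u$ correspond to the pairs of disjoint regions with top $u$ such that every region with top $u$ meets one of them. The position at their common endpoint consists of the regions with top $u$ that meet both.

Put $T_p=\bigcap p$, with $T_\varnothing=T$, and put $D_p=\pi(T_p)$. Let $E_p$ be the set of large vertices that are greater than or equal to the top of some member of $p$. Call $p$ *occupied* if $T_p\ne\varnothing$.

We claim that $p$ is occupied exactly when $G_p$ is open. If $v\in T_p$, then $G_v\le G_p$, so $G_p$ is open. An unoccupied $p$ has form 3 or 4, and is a downward directed family with empty intersection. So any finite $F\subseteq T$ misses some $U\in p$. An element whose only orbital is $U$ fixes $F$ pointwise, but does not preserve $p$. In form 3 it moves $r$. In form 4 it moves a vertex of $E$ to a vertex incomparable with it. Hence $G_p$ is not open.

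Since $\theta(G_p)=G'_{\tau p}$, the map $\tau$ matches the occupied positions.

For occupied $p$, the set $D_p$ is downward closed and upward directed. It is $S$ in form 1 and a cone in forms 2 and 3. In form 4, $T_p$ is closed under joins. Every member of $D_p$ is strictly below every member of $\pi(E_p)$. Since the sets ${\uparrow}v$ are chains,

$$\text{an active vertex above a vertex of $T_p$ lies in $T_p\cup E_p$.}\tag{6.1}$$

For $v\in T$, let $\operatorname{pos}(v)$ be the unique position $p$ such that $v\in T_p$ and $E_p$ is the set of all large vertices strictly above $v$. Its form is 1, 2, 3 or 4 according as that set is empty, has least element labelled $\mathsf Z$, has least element labelled $\mathsf Q$, or is non-empty with no least element.

The map $\operatorname{pos}$ is equivariant. By (6.1), a vertex $v\in T_p$ has position $p$ exactly when no large vertex of $T_p$ lies strictly above it.

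**Step 3: small vertices.** Let $p$ be occupied, and let $X_p$ be the set of small vertices with position $p$. Define
$$A_p=A\cap\bigcap_{U\in p}A[U],\qquad A_p^-=\overline{\big\langle A[U_v]:v\in T_p\text{ large}\big\rangle},$$
with the closure taken in $A$.

The group $A_p$ is the subproduct indexed by the small vertices of $T_p$. The group $A_p^-$ is the subproduct indexed by those outside $X_p$. Hence
$$A_p/A_p^-\cong\mathbb Z^{X_p},$$
with $G_p$ permuting the coordinates. An element of $G$ taking one vertex of $X_p$ to another preserves $p$. So the $G_p$-orbits on $X_p$ correspond to the elements of $\pi(X_p)$, and the subgroup of fixed points is
$$(A_p/A_p^-)^{G_p}\cong\mathbb Z^{\pi(X_p)}.$$

By Proposition 5.3, Step 1 and continuity, $\theta$ carries $A_p$, $A_p^-$ and $G_p$ to the corresponding groups for $\tau p$. The groups $\mathbb Z^n$, $0\le n\le\aleph_0$, are pairwise non-isomorphic. Therefore $|\pi(X_p)|=|\pi'(X'_{\tau p})|$.

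As $p$ runs through orbit representatives of occupied positions, the sets $\pi(X_p)$ partition the small vertices of $S$, with empty parts allowed. Extend $\varphi$ by arbitrary bijections $\pi(X_p)\to\pi'(X'_{\tau p})$.

A member of $\pi(X_p)$ has no active vertex below it, and the active vertices strictly above it form $\pi(E_p)$. So $\varphi$ is now a label-preserving order isomorphism between the active vertices of $S$ and of $S'$.

Let $D_p^{\mathrm a}$ be the set of active vertices in $D_p$. It consists of the large vertices in $D_p$, the active vertices below them, and $\pi(X_p)$. Thus
$$\varphi(D_p^{\mathrm a})=(D'_{\tau p})^{\mathrm a},\qquad \varphi(\pi(E_p))=\pi'(E'_{\tau p}).\tag{6.2}$$

**Step 4: $\mathsf P$-vertices.** Each small vertex of $S$ has exactly one vertex below it, a leaf. Extend $\varphi$ to these leaves in the evident way. Call a $\mathsf P$-vertex *free* if it lies below no small vertex.

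Call an occupied position $p$ *singular* if $D_p^{\mathrm a}$ is empty or not upward directed. By (6.2), $\tau$ matches the singular positions.

An occupied $p$ is singular exactly when $D_p$ has a greatest element $m_p$ with label $\mathsf P$. Indeed, such an $m_p$ has no cones or at least two, and each cone contains an active vertex by (S2). If there is no such element, then (S2) and directedness make $D_p^{\mathrm a}$ cofinal in $D_p$, hence non-empty and directed.

We claim that $p\mapsto m_p$ induces a bijection from the orbits of singular positions onto the free $\mathsf P$-vertices of $S$.

Let $p$ be singular, and take $v\in T_p$ with $\pi(v)=m_p$. By (6.1), the active vertices above $v$ are precisely those in $E_p$. So $m_p$ is free and $p=\operatorname{pos}(v)$. Since fibres of $\pi$ are orbits, $m_p$ determines the orbit of $p$.

Conversely, let $\pi(v)$ be a free $\mathsf P$-vertex and put $p=\operatorname{pos}(v)$. All active vertices above $\pi(v)$ lie in $\pi(E_p)$, and so lie outside $D_p$. By (S2), $\pi(v)$ is maximal in $D_p$. Since $D_p$ is directed, $\pi(v)=m_p$. This proves the claim.

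Set $\varphi(m_p)=m'_{\tau p}$. Now $\varphi:S\to S'$ is a label-preserving bijection. The active vertices below $m_p$ form $D_p^{\mathrm a}$, and those above it form $\pi(E_p)$. So by (6.2), $\varphi$ and its inverse preserve every comparison involving an active vertex. By (S2), those comparisons determine the order between $\mathsf P$-vertices. Hence $\varphi$ is an isomorphism. ∎

## 7. The $\mathscr D$-classes and the proof of the theorem

Let $M=\operatorname{End}(\mathbb Q,\le)$. The $\mathscr H$-class $H_f$ consists of the $g$ with $fM=gM$ and $Mf=Mg$. Its *Schützenberger group* consists of the permutations $h\mapsto ah$ of $H_f$, where $a\in M$ and $af\in H_f$. Up to isomorphism it depends only on the $\mathscr D$-class, and not on the choice of left or right. For a regular $\mathscr D$-class it is isomorphic to each maximal subgroup in the class [CP, §2.4].

A *gap* of a non-empty set $X\subseteq\mathbb Q$ is a partition $X=X^-\cup X^+$ with $X^-<X^+$, in which $X^-$ has no greatest element and $X^+$ has no least element. Either part may be empty. The gap is *filled* if $X^-<q<X^+$ for some rational $q$.

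Let $\widehat X$ be the countable two-coloured order obtained from $X$ by inserting one point of a new colour into each filled gap.

Green's relations on endomorphism monoids of chains are described in [FHQS]. We prove directly the form we need.

**Lemma 7.1.** *Let $f,g\in M$ have images $X,Y$.*

1. *The Schützenberger group of $H_f$ is isomorphic to $\operatorname{Aut}\widehat X$.*
2. *If $f\mathrel{\mathscr D}g$, then $X\cong Y$.*
3. *If $f$ is regular, then $X$ has no filled gap.*

*Proof.* Every section $X\to\mathbb Q$ of $f$ is order-preserving. Hence $fM=gM$ exactly when $X=Y$. Also, $Mf=Mg$ exactly when $g=\sigma f$ for an isomorphism $\sigma:X\to Y$ such that both $\sigma$ and $\sigma^{-1}$ extend to elements of $M$. These two facts give (2).

An isomorphism $\sigma:X\to Y$ extends to an element of $M$ exactly when it sends filled gaps to filled gaps. For necessity, the image under an extension of a rational filling a gap fills the image gap.

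For sufficiency, each $q\notin X$ cuts $X$ into parts $X^-<q<X^+$. Send all rationals defining the same cut to one value. Use $\sigma(\max X^-)$ or $\sigma(\min X^+)$ if one of these exists. Otherwise use a rational filling the image gap.

So the restrictions to $X$ of the elements $a$ with $af\in H_f$ are exactly the automorphisms of $X$ that preserve the set of filled gaps. Two such elements induce the same permutation of $H_f$ exactly when they agree on $X$. This gives (1).

Finally, if $f=faf$, then $fa$ is an order-preserving retraction onto $X$. A rational filling a gap would have no possible image under it. This gives (3). ∎

**Proof of the theorem.** We begin with (c). Let $\Lambda$ be one of the $2^{\aleph_0}$ orders supplied for $S$ by Lemma 2.2. Identify $\mathbb Q$ with the lexicographic product $\Lambda\times\mathbb Q$, and put $e_\Lambda(x,q)=(x,0)$. This is an idempotent with image isomorphic to $\Lambda$. By Lemma 7.1, its image has no filled gap and its maximal subgroup is isomorphic to $W(S)$.

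Let $j$ be an order isomorphism from $\mathbb Q$ onto the negative rationals. The image of $je_\Lambda$ has exactly one filled gap, the gap above all its points. So $je_\Lambda$ is non-regular, and its Schützenberger group is isomorphic to $\operatorname{Aut}\Lambda\cong W(S)$.

By Lemma 7.1(2), non-isomorphic orders $\Lambda$ give different $\mathscr D$-classes. Since $|M|=2^{\aleph_0}$, this proves (c).

By Lemma 7.1(1), every Schützenberger group, and so every maximal subgroup, is the automorphism group of a countable coloured order. By Proposition 3.2, every such automorphism group is some $W(S)$. The reverse inclusions follow from Lemma 2.2 and (c). This proves (a).

Part (b) follows from Lemma 2.1 and Proposition 6.1. Part (d) follows from Proposition 4.2 and (a). ∎

## 8. Two consequences

**Corollary 8.1.** *There are exactly $2^{\aleph_0}$ isomorphism types of maximal subgroups of $\operatorname{End}(\mathbb Q,\le)$. Moreover, one can assign to each countable linear order $L$ a maximal subgroup $G_L$ so that $G_L\cong G_{L'}$ if and only if $L\cong L'$.*

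*Proof.* Label every point of $L$ with $\mathsf Z$, and add one $\mathsf P$-vertex below them all. This is a scheme, and it determines $L$. Apply (a) and (b). ∎

Call a scheme *prime* if it has no greatest vertex labelled $\mathsf P$.

**Corollary 8.2.** *Every maximal subgroup of $\operatorname{End}(\mathbb Q,\le)$ is isomorphic to a countable unrestricted product $\prod_iW(S_i)$ with all $S_i$ prime. The $S_i$ are unique up to isomorphism and order. In particular, if $G,H$ are maximal subgroups and $G^n\cong H^n$ for some finite $n\ge1$, then $G\cong H$.*

*Proof.* By (S2), the cones at a $\mathsf P$-vertex are prime schemes. Conversely, any countable family of prime schemes, other than a one-member family, becomes a scheme when placed below a new $\mathsf P$-vertex.

So isomorphism types of schemes correspond bijectively to countable multisets of types of prime schemes, and $W(S)$ is the corresponding product. Uniqueness follows from (b). Passing from $G$ to $G^n$ multiplies every multiplicity by $n$, which is injective on $\{0,1,\dots,\aleph_0\}$. ∎

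The description of the countable maximal subgroups in [MMQ] is also a special case. If $S$ has a large vertex, patching over the translates of a wandering region shows that $W(S)$ is uncountable. If it has none, then $W(S)=A\cong\mathbb Z^n$ with $n\le\aleph_0$, which is countable exactly when $n$ is finite.
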